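\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{sit}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\dbar}{\bar\partial}

\title[Algebraicity of holomorphic conjugacies]
{Algebraicity of holomorphic conjugacies for H\'enon--Sibony maps
and on affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}:
37F80, 14R20, 32H50, 32U15.\\
\mbox{\hspace{11pt}}{\it Key words}: polynomial automorphism,
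affine surface, Green function, holomorphic conjugacy}

\begin{document}

\begin{abstract}
A {\it H\'enon--Sibony map} is a polynomial automorphism $f$ of
$\C^k$ of degree at least $2$ such that $f$ and $f^{-1}$ have no common
indeterminacy point at infinity. Friedland and Milnor conjectured, and
Cantat and Dujardin proved, that a biholomorphism conjugating two such
maps of $\C^2$ is polynomial.

We prove this in every dimension. We also prove the corresponding
statement for loxodromic automorphisms of arbitrary normal affine
surfaces. In both cases the conjugacy need only be given near the
compact set of points with bounded orbit. Thus the germ of the dynamics
along this set determines the variety, its algebraic structure and the
automorphism. For surfaces, every equivariant holomorphic germ along
this set is algebraic, whether it is invertible or not.
\end{abstract}

\maketitle
\tableofcontents

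\section*{Introduction}

Let $f$ and $g$ be automorphisms of complex affine varieties $X$ and
$Y$. Suppose that a biholomorphism $\varphi:X\to Y$ conjugates $f$ to
$g$. Must $\varphi$ be algebraic? Varieties such as $\C^k$ with
$k\ge2$, the torus $(\C^*)^2$ and the surfaces $xy=P(z)$ have plenty of
transcendental automorphisms, so a positive answer has to come from the
dynamics.

An automorphism of an affine surface is called {\it loxodromic} if its
first dynamical degree exceeds $1$, that is, if the degrees of its
iterates grow exponentially. For loxodromic automorphisms of $\C^2$ a
positive answer was conjectured by Friedland and Milnor \cite{FM} and
established by Cantat and Dujardin \cite{CD}. Further rigidity results
in the plane can be found in \cite{BV,Du}.

The plane theory has two standard extensions. The first is the class of
{\it regular}, or {\it H\'enon--Sibony}, automorphisms of $\C^k$
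\cite{Si,DS}; see \ref{HS}. The second is the class of loxodromic
automorphisms of normal affine surfaces \cite{Ab1,Ab2}. It includes
automorphisms of many Gizatullin surfaces, and the pseudo-Anosov mapping
classes acting on cubic surfaces of Markov type \cite{Ca}. For brevity
we call an automorphism {\it admissible} if it belongs to one of these
two classes.

We write $K_f^+$ and $K_f^-$ for the sets of points with bounded forward
and backward orbit, respectively. For admissible $f$ the {\it filled
Julia set} $K_f=K_f^+\cap K_f^-$ is compact and non-empty. It may well
be a Cantor set. Our main result is the following.

\begin{thm}\label{A}
Let $f\in\Aut(X)$ and $g\in\Aut(Y)$ be admissible. Let
$\varphi:(X,K_f)\to(Y,K_g)$ be an isomorphism of germs of complex spaces
with $\varphi\circ f=g\circ\varphi$. Then $\varphi$ is the germ of an
isomorphism of algebraic varieties $X\to Y$. In particular, every
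biholomorphism $X\to Y$ conjugating $f$ to $g$ is algebraic.
\end{thm}

For $X=Y=\C^2$ the last assertion is the theorem of Cantat and Dujardin.
They also treat several variants of it, and we claim no priority in the
case of the plane. We know of no earlier proof for $k\ge3$ or for general
affine surfaces, even for globally defined conjugacies.

Our second result deals with maps that need not be invertible.

\begin{thm}\label{B}
Let $f\in\Aut(X)$ and $g\in\Aut(Y)$ be admissible. Let $\varphi$ be a
germ along $K_f$ of a holomorphic map to $Y$ with
$\varphi\circ f=g\circ\varphi$. Then $\varphi$ extends to a holomorphic
map $X\to Y$. This extension is a morphism of algebraic varieties in
each of the following cases.
\begin{enumerate}[(a)]
\item $X$ and $Y$ are surfaces.
\item $f$ and $g$ are H\'enon--Sibony maps, possibly in different
dimensions, with $\deg g\le\deg f$ and $\deg g^{-1}\le\deg f^{-1}$.
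\end{enumerate}
\end{thm}

As in \cite{CD}, we bound the growth of $\varphi$ by comparing the Green
functions $G^\pm_f$ and $G^\pm_g\circ\varphi$. In the plane one exploits
the fact that these functions are pluriharmonic where they are positive.
This fails in higher dimension. We use instead that the maximum of a
plurisubharmonic function on $\{G_f^+\le a,\ G_f^-\le b\}$ is a convex
function of the {\em pair} $(a,b)$. So this maximum is controlled by its
values on the two axes, which correspond to $K_f^+$ and $K_f^-$, and
there it is controlled by the dynamics. In the same spirit, the passage
from the axes to their convex hull suggests that every holomorphic
function near $K_f^+\cup K_f^-$ extends to $X$. This is indeed true, and
it reduces germs to global maps.

The paper is arranged as follows. In Section 1 we isolate the properties
of Green functions that we need and verify them for admissible
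automorphisms. Section 2 contains the convexity theorem \ref{convex} and
the resulting growth estimates. The extension theorem \ref{hartogs} is
proved in Section 3. In Section 4 we deduce Theorems \ref{A} and \ref{B}
and give some consequences.

\section{Green pairs}

\subsection{Definition and first properties}

\begin{sit}\label{conv}
All varieties are irreducible, normal and defined over $\C$. For an
affine variety $X$ we fix a closed embedding in some $\C^M$ and put
$L(x)=\log(e+\|x\|)$. A morphism $F$ of affine varieties satisfies
$L\circ F\le CL$. Here and below $C$ and $c$ denote positive constants
that may change from line to line.

A continuous function on $X$ is called {\it psh} if its pullback to
every holomorphic disc is subharmonic. This property is preserved by
holomorphic pullback. On $X_\reg$, products of currents $dd^cu$ with $u$
continuous psh are taken in the sense of Bedford and Taylor \cite{BT}.
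They are symmetric, multilinear and continuous under locally uniform
convergence.
\end{sit}

\begin{defi}\label{green}
Let $f$ be an automorphism of an affine variety $X$ of dimension $k$. A
{\it Green pair} for $f$ consists of non-constant continuous psh
functions $G^+,G^-:X\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(G1)] $G^\pm\circ f^{\pm1}=\lambda_\pm G^\pm$ for some
$\lambda_\pm>1$, called the {\it multipliers}.
\item[(G2)] $cL-C\le G^++G^-\le CL$.
\item[(G3)] There are integers $p_\pm\ge1$ with $p_++p_-=k$ such that
$(dd^cG^\pm)^{p_\pm}=0$ on $X_\reg\cap\{G^\pm>0\}$.
\end{enumerate}
\end{defi}

\begin{sit}\label{boxes}
A Green pair for $f$ is also one for every positive iterate of $f$, and
$(G^-,G^+)$ is a Green pair for $f^{-1}$. For $a,b\ge0$ the set
$$K(a,b)=\{G^+\le a,\ G^-\le b\}$$
is compact by (G2). By (G1),
\begin{equation}\label{move}
f\bigl(K(a,b)\bigr)=K(\lambda_+a,\ b/\lambda_-).
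\end{equation}
It follows that $K_f^\pm=\{G^\pm=0\}$ and $K_f=K(0,0)$.

If $X$ is a surface, its singular points are periodic and so lie in
$K_f$. In this case (G3) says that $G^\pm$ is pluriharmonic on the
manifold $\{G^\pm>0\}$.
\end{sit}

\subsection{H\'enon--Sibony maps}

\begin{sit}\label{HS}
Let $f$ be a polynomial automorphism of $\C^k$ with
$d_\pm=\deg f^{\pm1}\ge2$. The indeterminacy set $I_\pm$ of $f^{\pm1}$ in
$\PP^k$ lies in the hyperplane at infinity $H_\infty$. One calls $f$ a
{\it H\'enon--Sibony map} if $I_+\cap I_-=\emptyset$. We recall the
following facts about such maps from \cite[Ch.~2]{Si}; see also
\cite{DS}.
\begin{enumerate}[(1)]
\item There are integers $p_\pm\ge1$ with $p_++p_-=k$ and
$\dim I_\mp=p_\pm-1$. Moreover
$f^{\pm1}(H_\infty\setminus I_\pm)\subseteq I_\mp$.
\item The functions $d_\pm^{-n}\log^+\|f^{\pm n}\|$ converge locally
uniformly to continuous psh functions $G^\pm\le\log^+\|z\|+C$. The
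difference $G^\pm-\log\|z\|$ is bounded near every point of
$H_\infty\setminus I_\pm$.
\item The set $I_\mp$ has arbitrarily small open neighborhoods $N$ in
$\PP^k$ with $f^{\pm1}(N)\subseteq N$. The forward $f^{\pm1}$-orbit of
every point of $\{G^\pm>0\}$ enters each such $N$.
\end{enumerate}
By (1) we can choose linear maps $A_\pm:\C^k\to\C^{p_\pm}$ such that
$\PP(\ker A_\pm)\subseteq H_\infty$ is disjoint from $I_\mp$. We put
$$u_n^\pm=d_\pm^{-n}\log^+\|A_\pm\circ f^{\pm n}\|,\qquad n\ge1.$$
\end{sit}

\begin{lem}\label{approx}
With this notation the following hold.
\begin{enumerate}[(a)]
\item $u_n^\pm\to G^\pm$ locally uniformly on $\C^k$.
\item $\max(u_n^+,u_n^-)\ge\log^+\|z\|-C$, with $C$ independent of $n$.
\item $(G^+,G^-)$ is a Green pair for $f$ with multipliers $d_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (G1) is clear from \ref{HS}(2). Choose a neighborhood $N$ of
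$I_-$ as in \ref{HS}(3) such that $\|A_+z\|\ge c\|z\|$ on $N\cap\C^k$.
If $f^m(z)\in N$ and $n\ge m$, then
\begin{equation}\label{lower}
u_n^+(z)\ge d_+^{-n}\bigl(\log^+\|f^n(z)\|-C\bigr)
\ge G^+(z)-C'd_+^{-n}.
\end{equation}
On a compact subset of $\{G^+>0\}$ one value of $m$ serves all points.
Everywhere on $\C^k$ we have
$0\le u_n^+\le d_+^{-n}(\log^+\|f^n\|+C)$. These estimates give (a) for
$u_n^+$, and the case of $u_n^-$ is symmetric.

A point of $H_\infty\setminus I_+$ has a neighborhood that $f$ maps into
$N$ and on which $G^+\ge\log^+\|z\|-C$. By (\ref{lower}) we have there
$u_n^+\ge\log^+\|z\|-C$ for all $n\ge1$. The same holds for $u_n^-$ near
a point of $H_\infty\setminus I_-$. Finitely many such neighborhoods
cover $H_\infty$, and their complement is bounded. This proves (b).

Now (G2) follows from (a), (b) and \ref{HS}(2). The form
$(dd^c\log\|\xi\|)^p$ vanishes on $\C^p\setminus\{0\}$, since it is
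pulled back from $\PP^{p-1}$. Hence $(dd^cu_n^\pm)^{p_\pm}=0$ on
$\{u_n^\pm>0\}$, and (G3) follows from (a).
\end{proof}

\subsection{Loxodromic automorphisms of affine surfaces}
We use the following result of Abboud.

\begin{thm}[\cite{Ab1}; see also \cite{Ab2}]\label{abboud}
Let $f$ be a loxodromic automorphism of a normal affine surface
$X\not\cong(\C^*)^2$. Then $X$ has a projective completion $\bar X$,
smooth along a simple normal crossing boundary $D=\bar X\setminus X$,
with the following property. There are distinct points $o_+,o_-\in D$
and a positive iterate $F$ of $f$ such that $F^{\pm1}$ contracts every
component of $D$ to $o_\pm$.
\end{thm}

In this situation $F^{\pm1}$ is regular outside $o_\mp$ and maps
$D\setminus\{o_\mp\}$ to $o_\pm$. Green functions for $F$ are
constructed in \cite{Ab2}. We include a construction, because we also
need the B\"ottcher type coordinate in part (b) below.

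\begin{prop}\label{surf}
Let $f$ be a loxodromic automorphism of a normal affine surface $X$.
\begin{enumerate}[(a)]
\item Some positive iterate $F$ of $f$ has a Green pair $(G^+,G^-)$.
\item The pair can be chosen as follows. There are one or two domains
$\Delta\subseteq\{G^+>0\}$ with $F(\Delta)\subseteq\Delta$, and every
forward orbit in $\{G^+>0\}$ enters one of them. On the universal cover
of each $\Delta$ we have $G^+={\rm Re}\,\zeta$, where $\zeta$ is a
holomorphic submersion with connected fibers onto a half plane
$\{{\rm Re}\,\zeta>t_0\}$ with $t_0\ge0$. Some deck transformation
changes $\zeta$ to $\zeta+i\sigma$ with $\sigma>0$. The same holds for
$F^{-1}$ and $G^-$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $X=(\C^*)^2$. Then $f$ is a translate of a monomial
map with a hyperbolic matrix. So $f$ has a fixed point, and we may
assume that it is monomial. The matrix of $F=f^2$ has eigenvalues
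$\lambda^{\pm1}$ with $\lambda>1$. Let $\ell_\pm$ be corresponding
eigenforms on $\R^2$. The functions $G^\pm=|\ell_\pm(\log|z|,\log|w|)|$
form a Green pair. For (b) take the two components of $\{G^+>0\}$ and
$\zeta=\pm\ell_+(\log z,\log w)$.

In all other cases we apply Theorem \ref{abboud}. Choose local
coordinates $(z,w)$ at $o_+$ in which $D$ is $\{zw=0\}$ or $\{z=0\}$.
Since $F(X)\subseteq X$ and $F$ contracts $D$ to $o_+$, we have in the
first case
$$z\circ F=z^{a}w^{b}\cdot{\rm unit},\qquad
w\circ F=z^{a'}w^{b'}\cdot{\rm unit},\qquad a,b,a',b'\ge1.$$
In the second case $z\circ F=z^a\cdot{\rm unit}$, and $z$ divides
$w\circ F$. Here $a\ge2$. Indeed, if $a=1$, then for $P\in\C[X]$ the
pole order of $P\circ F^n$ along $\{z=0\}$ is bounded in $n$. Composing
once more with $F$ bounds the pole orders along all components of $D$,
which is impossible for a loxodromic map.

In both cases, for small $\delta$ the map $F$ sends the closure of the
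bidisc $V_+=\{|z|<\delta^2,\ |w|<\delta\}$ into $V_+$. In the first case
let $\lambda_+\ge2$ be the Perron eigenvalue of the exponent matrix and
$(\alpha,\beta)$ a positive left eigenvector. In the second case put
$\lambda_+=a$ and $(\alpha,\beta)=(1,0)$. For
$\gamma=-\alpha\log|z|-\beta\log|w|$ the function
$\eta=\gamma\circ F-\lambda_+\gamma$ is bounded and pluriharmonic on
$V_+$. Therefore
$$G^+=\gamma+\sum_{n\ge0}\lambda_+^{-n-1}\,\eta\circ F^n$$
satisfies $G^+\circ F=\lambda_+G^+$. The sum is pluriharmonic on $V_+$.
After multiplying $z$ by a unit and choosing $\delta$ anew, we may thus
assume that $G^+=\gamma$.

Put $\Delta=V_+\cap X$ and $\zeta=-\alpha\log z-\beta\log w$. The fibers
of $\zeta$ on the universal cover of $\Delta$ are strips or discs. We
extend $G^+$ to the basin $\bigcup_nF^{-n}(\Delta)$ by the functional
equation, and by $0$ to the rest of $X$. We define $V_-$ and $G^-$ in
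the same way using $F^{-1}$. Then (G1) and (b) hold, and $G^\pm$ is
pluriharmonic where it is positive.

Since $X$ is affine, the regular functions on $X$ generate, over the
local ring at $o_\pm$, all rational functions with poles along $D$.
Hence for small $\delta$
\begin{equation}\label{comp}
cL\le G^\pm\le CL\qquad\mbox{on } V_\pm\cap X.
\end{equation}
The set $Q=X\setminus(V_-\cup F^{-1}(\Delta))$ is compact, because every
point of $D\setminus\{o_-\}$ has a neighborhood mapped into $V_+$. On
$F^{-1}(\Delta)$ we have $G^+\ge c\,L\circ F\ge c'L$. Together with
(\ref{comp}) this gives the lower bound in (G2).

Let $x$ lie in the basin, and let $n\ge0$ be minimal with
$F^n(x)\in\Delta$. We claim that $L(F^n(x))\le CL(x)$, with $C$
independent of $x$. This is clear for $n\le1$. For $n\ge2$ the point
$y=F^{n-2}(x)$ lies in $Q$ or in $V_-$. In the latter case $x\in V_-$
and $G^-(y)\le G^-(x)$. In either case $L(y)\le CL(x)$, and the claim
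follows. Consequently
\begin{equation}\label{entry}
G^+(x)\le C\lambda_+^{-n}L(x).
\end{equation}
This and its analogue for $G^-$ give the upper bound in (G2).

If $x$ tends to a point of $X$ outside the basin, then $n\to\infty$,
since $F(\overline{V}_+)\subseteq V_+$. So $G^+$ is continuous by
(\ref{entry}). Finally, a continuous non-negative function that is
pluriharmonic where it is positive is psh. The same applies to $G^-$.
\end{proof}

\section{Growth of plurisubharmonic eigenfunctions}

In this section $f$ is an automorphism of an affine variety $X$ of
dimension $k$, with a Green pair $(G^+,G^-)$.

\subsection{A convexity theorem}
The next statement is modelled on Hadamard's three circles theorem for
polydiscs. Its proof uses the familiar device of interpolating by a
solution of the homogeneous Monge--Amp\`ere equation in one more
variable.

\begin{thm}\label{convex}
Let $H$ be a continuous psh function on $X$. Let $a_t,b_t\ge0$ and
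$m_t\in\R$ be affine functions of $t\in[0,1]$. If $H\le m_t$ on
$K(a_t,b_t)$ for $t=0$ and $t=1$, then the same holds for all
$t\in[0,1]$.
\end{thm}

\begin{proof}
On $X\times\{1\le|\tau|\le e\}$ we put $t=\log|\tau|$ and
$$U^+=\max(G^+-a_t,0),\qquad U^-=\max(G^--b_t,0),\qquad U=U^++U^-.$$
These functions are continuous, and psh for $0<t<1$. We claim that
\begin{equation}\label{MA}
(dd^cU)^{k+1}=0\qquad\mbox{on } X_\reg\times\{1<|\tau|<e\}.
\end{equation}
On the open set $\{U^+>0\}$ we have $G^+>0$, and $U^+$ differs from
$G^+$ by a pluriharmonic function. By (G3) the positive current
$(dd^cU^+)^{p_+}$ vanishes there. It has measure coefficients and
$U^+=0$ on its support, so
$$(dd^cU^+)^{p_++1}=dd^c\bigl(U^+(dd^cU^+)^{p_+}\bigr)=0.$$
Likewise $(dd^cU^-)^{p_-+1}=0$. Since $p_++p_-=k$, every term in the
binomial expansion of $(dd^cU)^{k+1}$ contains one of these two factors.
This proves (\ref{MA}).

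Fix $\eta>0$ and put $W=H-m_t-\eta$. It suffices to show that $W\le0$ on
$\{U=0\}$. Consider the compact sets
$$Z=\{U\le1\},\qquad\Sigma=Z\cap\bigl(\{U=1\}\cup\{t=0\}\cup\{t=1\}\bigr).$$
By assumption $U>0$ on the compact set $\Sigma\cap\{W\ge0\}$. Hence
$\varepsilon W-U<0$ on $\Sigma$ for a sufficiently small
$\varepsilon>0$.

Suppose that $W>0$ at a point where $U=0$. Then $\varepsilon W-U$ is
positive at some point of $Z$ lying over $X_\reg$. Let
$h_1,\ldots,h_r\in\C[X]$ have the singular locus of $X$ as their common
zero set, and put
$$\psi=\|x\|^2+|\tau|^2+\log\textstyle\sum_j|h_j(x)|^2 .$$
For small $\delta>0$ the upper semicontinuous function
$\varepsilon W+\delta\psi-U$ is still negative on $\Sigma$ and positive
somewhere on $Z$. So it attains its maximum over $Z$ at a point
$z_0\notin\Sigma$ lying over $X_\reg$.

Near $z_0$ the function $\psi$ is strictly psh. In local coordinates
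$z$, the function $v=\varepsilon W+\delta\psi-\kappa\|z-z_0\|^2$ is
therefore psh for small $\kappa>0$, and $v-U$ has a strict maximum at
$z_0$. But by (\ref{MA}) and the comparison principle of \cite{BT}, the
maximum of $v-U$ over a small closed ball around $z_0$ is attained on
the boundary sphere. This is a contradiction.
\end{proof}

\begin{cor}\label{nonempty}
The set $K_f$ is non-empty.
\end{cor}

\begin{proof}
Choose $a,b$ with $K(a,b)\ne\emptyset$. If $K(2a,0)$ were empty, we could
apply the theorem to $H=0$ on the segment from $(2a,0)$ to $(0,2b)$, with
$m_0=-1$ and $m_1=0$. This would give $0\le-1/2$. So by (\ref{move}) the
nested compact sets $K(2a\lambda_+^{-n},0)$ are non-empty. Their
intersection is $K_f$.
\end{proof}

\subsection{The growth estimate}
Note that no growth condition is imposed on $H$ in the following
proposition.

\begin{prop}\label{growth}
Let $H\ge0$ be a continuous psh function on $X$, not identically zero,
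with $H\circ f=\mu H$ for some $\mu>1$. Then $\mu\ge\lambda_+$, and
$$H\le C\,(G^+)^{\nu},\qquad\mbox{where}\quad
\nu=\log\mu/\log\lambda_+.$$
\end{prop}

\begin{proof}
If $x\in K_f^+$, then the sequence $\mu^nH(x)=H(f^n(x))$ is bounded.
Thus $H=0$ on $K_f^+$.

Let $m(a)$ be the maximum of $H$ on $K(a,0)$. This function is
non-decreasing, $m(0)=0$, and $m(\lambda_+a)=\mu\,m(a)$ by (\ref{move}).
Hence $m(a)\le\mu\,m(1)\,a^\nu$ for all $a\ge0$.

Given $x\in X$, put $a=G^+(x)$ and $b=G^-(x)$. The point $(a,b)$ is the
midpoint of the segment from $(2a,0)$ to $(0,2b)$, and $H$ vanishes on
$K(0,2b)$. Theorem \ref{convex} yields
$$H(x)\le\tfrac12\,m\bigl(2G^+(x)\bigr).$$
This is the required estimate. It also shows that $m(a)>0$ for some $a$.
Applying Theorem \ref{convex} to the segment from $(0,0)$ to
$(\lambda_+a,0)$ we obtain
$m(a)\le\lambda_+^{-1}m(\lambda_+a)=\lambda_+^{-1}\mu\,m(a)$. Therefore
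$\mu\ge\lambda_+$.
\end{proof}

\subsection{The case of surfaces}
The next result is needed only for Theorem \ref{B}(a). The use of the
foliation defined by $\partial G^+$ follows the treatment of the plane
in \cite{HO,CD}.

\begin{prop}\label{equal}
Let $X$ be a surface, and suppose that the Green pair of $f$ is as in
Proposition \ref{surf}(b). Let $H$ be as in Proposition \ref{growth}. If
$H$ is pluriharmonic on $\{H>0\}$, then $\mu=\lambda_+$.
\end{prop}

\begin{proof}
Write $u=G^+$ and $s=G^-$. By Proposition \ref{growth} we have
$\{H>0\}\subseteq\{u>0\}$. We first show that
\begin{equation}\label{wedge}
\partial H\wedge\partial u=0\qquad\mbox{on }\{H>0\}.
\end{equation}
Let $\chi\ge0$ be smooth with compact support in $(0,\infty)$. Then
$T=\chi(u)\,du\wedge d^cu$ is a smooth closed positive $(1,1)$-form on
the manifold $\{u>0\}$. On its support $s$ is proper, and $H$ is bounded
by Proposition \ref{growth}.

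For every test function $\theta$ on $(0,\infty)$, Stokes' formula gives
$$\int\theta'(s)\,ds\wedge d^cs\wedge T
=\int d\bigl(\theta(s)\,d^cs\wedge T\bigr)=0.$$
So the image under $s$ of the positive measure $ds\wedge d^cs\wedge T$
is a constant multiple of Lebesgue measure on $(0,\infty)$. Let
$\rho\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Then
$$\int\rho(s/R)\,dd^c(H^2)\wedge T
=R^{-2}\int H^2\rho''(s/R)\,ds\wedge d^cs\wedge T=O(R^{-1}).$$
As $H^2$ is psh, letting $R\to\infty$ shows that $dd^c(H^2)\wedge T=0$.
On $\{H>0\}$ this reads $dH\wedge d^cH\wedge T=0$. Since $\chi$ was
arbitrary, (\ref{wedge}) follows.

Now let $\Delta$ and $\zeta$ be as in \ref{surf}(b). On a fiber of
$\zeta$ the function $H$ is continuous, and by (\ref{wedge}) it is
locally constant where it is positive. The fiber is connected, so $H$ is
constant on it. Thus $H=h(\zeta)$ for a continuous subharmonic function
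$h$ on the half plane, with period $i\sigma$.

A lift of $f$ satisfies $\zeta\circ f=\lambda_+\zeta+i\theta_0$ with
$\theta_0\in\R$. Hence $h(\lambda_+\zeta+i\theta_0)=\mu h(\zeta)$. By
induction $h$ has the periods $i\sigma\lambda_+^{-n}$ for all $n\ge0$.
So $h$ is a convex function of $t={\rm Re}\,\zeta$, and
$h(\lambda_+t)=\mu h(t)$.

Since $H\not\equiv0$, we have $h\not\equiv0$ for at least one $\Delta$.
Then $h$ is unbounded as $t\to\infty$, and by convexity it is positive
for large $t$. There it is harmonic, hence affine with positive slope.
The functional equation now forces $\mu=\lambda_+$.
\end{proof}

\section{Extension from the invariant sets}

\subsection{Extension of functions}

\begin{thm}\label{hartogs}
Let $f\in\Aut(X)$ be admissible, and let $\psi$ be a holomorphic function
on an open neighborhood $O$ of $E=K_f^+\cup K_f^-$. Then there is a
holomorphic function on $X$ that coincides with $\psi$ near $E$.
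\end{thm}

Replacing $f$ by an iterate does not change $E$. So we may use the Green
pairs of Section 1. We put $X_t=\{G^++G^-<t\}$.

\begin{lem}\label{step}
For every $t>0$ there is a holomorphic function $\psi_t$ on $X_t$ that
coincides with $\psi$ near $E\cap X_t$.
\end{lem}

\begin{proof}[Proof for H\'enon--Sibony maps]
Put $R=3t$. By Lemma \ref{approx}(b) there is a compact set
$B\supseteq X_t$ that contains $\{u_n^+<R,\ u_n^-<R\}$ for all $n$.
Choose $\delta\in(0,R/6)$ with
$$B\cap\{\min(G^+,G^-)\le2\delta\}\subseteq O,$$
and then $n$ with $|u_n^\pm-G^\pm|<\delta$ on $B$. The open set
$$S=\{u_n^+<R,\ u_n^-<\delta\}\cup\{u_n^+<\delta,\ u_n^-<R\}$$
satisfies $E\cap X_t\subseteq S\subseteq O$.

By Lemma \ref{approx}(b) the polynomial map
$$\Pi=(A_+\circ f^n,\ A_-\circ f^{-n}):
\C^k\to\C^{p_+}\times\C^{p_-}=\C^k$$
is proper, hence finite and flat. So $\Pi_*\cO$ is locally free, and it
is free by the Oka--Grauert principle. We fix a basis. For every open
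$\Omega\subseteq\C^k$ it identifies holomorphic functions on
$\Pi^{-1}(\Omega)$ with tuples of holomorphic functions on $\Omega$,
compatibly with restriction.

Let $P(a,b)$ be the product of the open balls around $0$ of radii
$\exp(d_+^na)$ in $\C^{p_+}$ and $\exp(d_-^nb)$ in $\C^{p_-}$. Then
$S=\Pi^{-1}(\Omega)$ for $\Omega=P(R,\delta)\cup P(\delta,R)$. This is a
complete Reinhardt domain. Therefore every holomorphic function on
$\Omega$ extends, by its Taylor series at $0$, to the logarithmically
convex hull $\hat\Omega$, which contains $P(R/2,R/2)$. It follows that
$\psi|_S$ extends holomorphically to
$$\Pi^{-1}(\hat\Omega)\supseteq\{u_n^+<R/2,\ u_n^-<R/2\}\supseteq X_t.
\qedhere$$
\end{proof}

For surfaces we use a variant of the $\dbar$-proof of Hartogs' theorem,
of a kind familiar from the theory of removable singularities; cf.\
\cite{Lu}. We need two consequences of Serre duality \cite{Se} on a
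Stein manifold of dimension $2$. First, a $\dbar$-closed $(0,1)$-form
with compact support is $\dbar$ of a function with compact support.
Second, a $(0,2)$-form with compact support is $\dbar$ of a form with
compact support if it pairs to zero with all holomorphic $2$-forms.

\begin{proof}[Proof of Lemma \ref{step} for surfaces]
On the manifold $M=X\setminus E$ both functions $G^\pm$ are positive and
pluriharmonic. So $\|x\|^2+1/G^++1/G^-$ is a strictly psh exhaustion,
and $M$ is Stein. Put $\ell=G^++G^-$. The set $M'=M\cap\{\ell>t\}$ is a
sublevel set of the psh function $-\ell$ on $M$. Hence it is Stein and
Runge in $M$. In particular, the holomorphic $2$-forms on $M$ are dense
among those on $M'$.

Choose a smooth function $\chi$ on $X$, equal to $1$ near $E$ and with
support in $O$. Then $\alpha=\dbar(\chi\psi)$ is a closed $(0,1)$-form
on $M$ that vanishes near $E$. Let $\rho$ be a smooth function on $\R$,
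equal to $1$ on $(-\infty,t+1]$ and to $0$ on $[t+2,\infty)$. Since
$\ell$ is proper on $X$, the form $\rho(\ell)\alpha$ has compact support
in $M$.

The form $\dbar(\rho(\ell)\alpha)$ has compact support in $M'$. By
Stokes' formula it pairs to zero with the holomorphic $2$-forms on $M$,
hence with those on $M'$. So it equals $\dbar\beta$ for a form $\beta$
with compact support in $M'$. Consequently
$\rho(\ell)\alpha-\beta=\dbar v$ for a function $v$ with compact support
in $M$. We extend $v$ by zero to $X$. Then $\psi_t=\chi\psi-v$ is
holomorphic on $X_t$ and equals $\psi$ near $E\cap X_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hartogs}]
By Corollary \ref{nonempty} we can fix $x_0\in K_f$. The connected
components $X_t^0$ of $x_0$ in $X_t$ increase with $t$ and exhaust $X$.
All functions $\psi_t$ have the same germ at $x_0$. Since $X$ is normal,
the identity theorem shows that their restrictions to the sets $X_t^0$
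glue to a holomorphic function on $X$. Every point of $E$ lies in some
$X_t^0$, so this function equals $\psi$ near $E$.
\end{proof}

\subsection{Extension of equivariant germs}

\begin{cor}\label{germ}
Let $f\in\Aut(X)$ be admissible, and let $g$ be any automorphism of an
affine variety $Y$. Every germ along $K_f$ of a holomorphic map $\varphi$
to $Y$ with $\varphi\circ f=g\circ\varphi$ extends uniquely to a
holomorphic map $X\to Y$. The extension satisfies the same equation.
\end{cor}

\begin{proof}
Since $K_f\ne\emptyset$, uniqueness and the last assertion follow from
the identity theorem. For existence we may pass to iterates and assume
that $f$ has a Green pair. The sets
$N_\varepsilon=\{G^+<\varepsilon,\ G^-<\varepsilon\}$ form a basis of
neighborhoods of $K_f$. Choose $\varepsilon$ so that $\varphi$ is
defined on $N_\varepsilon$ and the equation holds on
$N_\varepsilon\cap f^{-1}(N_\varepsilon)$.

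By (G1), for each $x\in X$ the integers $n$ with
$f^n(x)\in N_\varepsilon$ form an interval. This interval is non-empty
if $x\in K_f^+\cup K_f^-$. The point $g^{-n}(\varphi(f^n(x)))$ does not
depend on the choice of $n$ in the interval. This extends $\varphi$
holomorphically to the neighborhood
$\bigcup_{n\in\Z}f^{-n}(N_\varepsilon)$ of $K_f^+\cup K_f^-$.

Now embed $Y$ in an affine space and apply Theorem \ref{hartogs} to the
coordinates of $\varphi$. By the identity theorem the resulting map
satisfies the equations of $Y$.
\end{proof}

\section{Applications}

\subsection{The main technical result}
The following criterion holds for any two automorphisms with Green
pairs, admissible or not.

\begin{thm}\label{main}
Let $f\in\Aut(X)$ and $g\in\Aut(Y)$ have Green pairs with multipliers
$\lambda_\pm$ and $\mu_\pm$, respectively. Let $\varphi:X\to Y$ be a
holomorphic map with $\varphi\circ f=g\circ\varphi$, and put
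$H^\pm=G^\pm_g\circ\varphi$.
\begin{enumerate}[(a)]
\item Suppose that for each sign either $H^\pm\equiv0$ or
$\mu_\pm\le\lambda_\pm$. Then $\varphi$ is a morphism.
\item If $\varphi$ is biholomorphic, then $\mu_\pm=\lambda_\pm$ and
$\varphi$ is an isomorphism of algebraic varieties.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $H^\pm\ge0$ are continuous and psh, and they satisfy
$H^\pm\circ f^{\pm1}=\mu_\pm H^\pm$.

(a) Proposition \ref{growth}, applied to $f$ and to $f^{-1}$, gives
$H^\pm\le CG_f^\pm$. By (G2) for both pairs we get
$L\circ\varphi\le CL$. So every coordinate $\psi$ of $\varphi$ is a
holomorphic function of polynomial growth on $X$.

Such a function is regular. Indeed, choose a finite surjective morphism
$X\to\C^k$. For each $P\in\C[X]$ the trace of $P\psi$ is an entire
function of polynomial growth on $\C^k$, hence a polynomial. Let $P$ run
through a basis of $\C(X)$ over the function field of $\C^k$. Solving
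the resulting linear system shows that $\psi$ is rational. A locally
bounded rational function on a normal variety is regular.

(b) Here neither of $H^\pm$ vanishes identically. So
$\mu_\pm\ge\lambda_\pm$ by Proposition \ref{growth}. The same argument
for $\varphi^{-1}$ gives the opposite inequalities. Now (a) applies to
both $\varphi$ and $\varphi^{-1}$.
\end{proof}

\subsection{Algebraicity of conjugacies}
By Lemma \ref{approx} and Proposition \ref{surf}, after replacing $f$
and $g$ by $f^N$ and $g^N$ for a suitable $N\ge1$, we may assume that
both have the Green pairs constructed in Section 1.

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{germ} the germs $\varphi$ and $\varphi^{-1}$ extend to
equivariant holomorphic maps $X\to Y$ and $Y\to X$. These are inverse to
each other by the identity theorem. By Theorem \ref{main}(b) they are
algebraic. A globally defined conjugacy preserves boundedness of orbits
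and so maps $K_f$ onto $K_g$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The extension exists by Corollary \ref{germ}. In case (b) the
multipliers are the degrees, so Theorem \ref{main}(a) applies directly.
In case (a) the functions $H^\pm=G_g^\pm\circ\varphi$ are pluriharmonic
where they are positive. By Proposition \ref{equal}, applied to $f$ and
to $f^{-1}$, for each sign either $H^\pm\equiv0$ or
$\mu_\pm=\lambda_\pm$. Again Theorem \ref{main}(a) applies.
\end{proof}

\subsection{Some consequences}
Applying Theorem \ref{A} to the identity map we obtain a uniqueness
statement for algebraic structures.

\begin{cor}
Let $f$ be a holomorphic automorphism of a complex space. There is at
most one structure of an affine variety on this space for which $f$ is
an admissible algebraic automorphism.
\end{cor}

Taking $g=f$ in Theorem \ref{B} gives the following.

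\begin{cor}
Let $f\in\Aut(X)$ be admissible. Every holomorphic germ along $K_f$ of a
map to $X$ that commutes with $f$ is the germ of a morphism $X\to X$. In
particular, $f$ has the same centralizer in the holomorphic and in the
algebraic automorphism group of $X$.
\end{cor}

The version for germs also applies in real dynamics. A real H\'enon map
of $\C^2$ whose restriction to $\R^2$ has maximal entropy, for instance
a full horseshoe, satisfies $K_f\subseteq\R^2$; see \cite{BLS}.

\begin{cor}
Let $f$ and $g$ be H\'enon--Sibony maps of $\C^k$ with real coefficients
such that $K_f,K_g\subseteq\R^k$. Then every real analytic isomorphism
of germs $(\R^k,K_f)\to(\R^k,K_g)$ conjugating $f$ to $g$ is the germ of
a polynomial automorphism with real coefficients.
\end{cor}

\begin{proof}
The germ and its inverse extend to holomorphic germs along $K_f$ and
$K_g$. The identities that they satisfy persist after complexification,
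so Theorem \ref{A} applies. The resulting polynomial automorphism is
real on an open subset of $\R^k$, hence has real coefficients.
\end{proof}

\begin{rems}
1. In higher dimension exponential degree growth alone does not suffice
for Theorem \ref{A}. If $h$ is a H\'enon map, then $h\times{\rm id}$ on
$\C^2\times\C^2$ commutes with the transcendental automorphism
$(x,y,z,w)\mapsto(x,y,z,w+e^z)$.

2. We do not know whether the assumption on the degrees in Theorem
\ref{B}(b) can be dropped. Without it, Proposition \ref{growth} still
gives $\log^+\|\varphi\|\le CL^{\nu}$ for some $\nu\ge1$, so that
$\varphi$ is an entire map of order zero.
\end{rems}

\end{document}
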